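\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of the Szeg\H{o} limit for Stark resonances]
{A Short Proof of the Semiclassical Szeg\H{o} Limit for Stark Resonance
Clusters of the Hydrogen Atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hislop and Villegas-Blas on the
limiting distribution of resonance clusters of the hydrogen atom in a weak
electric field. We let the angle of complex dilation shrink with the
semiclassical parameter $h$. Hardy's inequality then shows that the rescaled
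resolvent is close in norm to the resolvent of the Hermitian matrix of the
linear Stark effect, and one contour integral gives the theorem. No coherent
states or moment expansions are needed. The proof applies to all fields of
size $o(h^5)$, in place of $h^{6+\delta}$, and identifies the limit as a
triangular distribution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Szeg\H{o} limits for resonance clusters}
\label{sec:intro}

A small perturbation breaks a highly degenerate eigenvalue into a cluster,
and a Szeg\H{o}-type theorem describes how the cluster is spread out as the
multiplicity grows. The usual answer is classical: the rescaled shifts are
distributed like the averages of the perturbation over the periodic orbits
of the unperturbed system. Such theorems go back to Guillemin \cite{G} for
spheres and to Weinstein \cite{W} for manifolds with periodic geodesic flow.
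Uribe and Villegas-Blas \cite{UV} proved one for bounded perturbations of
the hydrogen atom, where the orbits are Kepler ellipses.

A constant electric field is an unbounded perturbation, and it turns
eigenvalues into resonances. For a fixed hydrogen level these were studied by
Graffi and Grecchi \cite{GG} and by Herbst \cite{H}. Hislop and
Villegas-Blas \cite{HV} let the level tend to infinity and obtained a
Szeg\H{o} limit for the resonances. Their argument compares Riesz
projections at a fixed dilation angle, controls the field by decay estimates
for dilated coherent states, matches the moments of the shifts one at a time,
and ends with a limit theorem of Thomas and Villegas-Blas \cite{TV}. The
magnetic analogue is treated in \cite{AHV}.

The purpose of this paper is to prove the theorem of \cite{HV} directly.
Let $N\in\N$, $h=1/N$ and $r=|x|$. On $L^2(\R^3)$, the hydrogen atom
Hamiltonian and its Stark perturbation are
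\[
H_N=-\frac{h^2}{2}\Delta-\frac1r,\qquad
H_N(\epsilon)=H_N+\epsilon Fx_1,\qquad \epsilon,F>0 .
\]
The number $-1/2$ is an eigenvalue of $H_N$ of multiplicity $d_N=N^2$. Its
\emph{cluster} consists of the $d_N$ resonances of $H_N(\epsilon)$ into which
it splits as the field is turned on; see section \ref{sec:resonances}.
Resonances are always counted with algebraic multiplicity.

On the classical side, let $\Sigma$ be the energy surface
$|p|^2/2-1/r=-1/2$ and $\mu_L$ its normalized Liouville measure. Let
$\tilde\phi_t$ be the Kepler flow on $\Sigma$, with collisions regularized
as in \cite{UV}, and let $(\tilde\phi_t(x,p))_1$ be its $x_1$-coordinate.
The collision orbits have measure zero, so the regularization will play no
role.

\begin{theorem}\label{thm:main}
Fix $F>0$, and let $\rho$ be analytic in the disk $|z|<3F$. Let $h=1/N$ and
$0<\epsilon(h)=o(h^5)$. For large $N$, exactly $d_N$ resonances $z_{N,j}$ of
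$H_N(\epsilon(h))$ satisfy $|z+1/2|<2F\epsilon(h)$. They form the cluster of
$-1/2$, and
\begin{align*}
\lim_{N\to\infty}\frac1{d_N}\sum_{j=1}^{d_N}
\rho\Big(\frac{z_{N,j}+1/2}{\epsilon(h)}\Big)
&=\int_\Sigma\rho\Big(\frac1{2\pi}\int_0^{2\pi}
F\,(\tilde\phi_t(x,p))_1\,dt\Big)\,d\mu_L(x,p)\\
&=\int_{-1}^1\rho\big(\tfrac32F\lambda\big)\,(1-|\lambda|)\,d\lambda .
\end{align*}
\end{theorem}

For $\epsilon(h)=h^{6+\delta}$, $\delta>0$, the first equality is
\cite[Theorem 1]{HV}. We do not claim that the exponent $5$ is optimal.

Three things make the proof short. First, resonances do not depend on the
dilation angle $\theta$, so we may take $\theta=\sqrt{\epsilon h}$. This
angle is large enough for the numerical range to control the field. It is
also small enough for the dilated Coulomb problem to be compared with the
self-adjoint one, where the spectral theorem applies. Second, a single
resolvent estimate, Proposition \ref{prop:resolvent}, both counts the cluster
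and handles every $\rho$ at once. Third, the two sides of the limit formula
can be computed explicitly, so no semiclassical analysis is needed to match
them.

Several ingredients are borrowed. The comparison of the cluster with the
field compressed to the eigenspace is the plan of \cite{HV}. The numerical
range inequality \eqref{eq:range} is due to Herbst \cite{H}, as is the use of
the product of the potential with a free resolvent. The commutator argument
for Lemma \ref{lem:K}(a) is that of \cite[Proposition 2]{HV}. Angles that
shrink with $h$ are familiar in semiclassical resonance theory; see, for
example, \cite{M}. The linear Stark effect and the orbit average
\eqref{eq:average} are classical. The triangular density, and its derivation
by Riemann sums, appear for the Zeeman effect in \cite[Theorem 1.3]{AHV}.
Apart from textbook facts, the only result we quote without proof is Herbst's
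Theorem \ref{thm:herbst}, which serves to define the resonances and contains
no estimate uniform in $N$.

\subsection{Contents}
Section \ref{sec:resonances} defines the resonances and proves one estimate
at zero field. In section \ref{sec:trace} we reduce the cluster to a
Hermitian matrix. Section \ref{sec:limit} evaluates the limit and finishes
the proof of Theorem \ref{thm:main}. The matrix is diagonalized in the
appendix, section \ref{sec:appendix}.

\section{Stark resonances and the hydrogen eigenspace}\label{sec:resonances}

Throughout, $C$ denotes a constant depending at most on $F$. Inner products
are linear in the second entry, and $\|\cdot\|$ is the $L^2$ norm or the
operator norm.

\subsection{Dilation analyticity}
For real $\theta$, put
\[
L_\theta=\tfrac12\big(1-e^{-2i\theta}h^2\Delta\big),\qquad
V_\theta=\frac{e^{-i\theta}}{r},\qquad
W_\theta=e^{i\theta}\epsilon Fx_1 .
\]
The dilated Stark Hamiltonian $H_N(\epsilon,\theta)$ is given by
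\[
H_N(\epsilon,\theta)+\tfrac12=L_\theta-V_\theta+W_\theta
\quad\text{on}\quad \cD=\{u\in H^2(\R^3): x_1u\in L^2(\R^3)\}.
\]

\begin{theorem}[{\cite[Theorems III.2 and III.3]{H}}]\label{thm:herbst}
Fix $N$, and let $0<\theta<\pi/3$.
\begin{enumerate}
\item For $\epsilon>0$, the operator $H_N(\epsilon,\theta)$ is closed on
$\cD$. Its spectrum consists of isolated eigenvalues of finite algebraic
multiplicity. The eigenvalues and their multiplicities do not depend on
$\theta$.
\item For small $\epsilon>0$, a small fixed disk about $-1/2$ contains
exactly $N^2$ of these eigenvalues, and they tend to $-1/2$ as
$\epsilon\to0$.
\end{enumerate}
\end{theorem}

Herbst works with a fixed Planck constant; the real dilation $x\mapsto h^2x$
reduces our case to his. The eigenvalues in (1) are the \emph{resonances} of
$H_N(\epsilon)$. Part (2) is used only to identify the cluster.

\subsection{The eigenspace}
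Let $\cE=\ker(H_N+1/2)$. Let $\Pi$ be the orthogonal projection onto $\cE$,
and $\Pi^\perp=1-\Pi$. The spectrum of $H_N$ consists of $[0,\infty)$ and the
eigenvalues $-N^2/(2n^2)$, $n\in\N$. The distance from $-1/2$ to the rest of
it is at least $h/4$, so
\begin{equation}\label{eq:gap}
\|\Pi^\perp f\|\le 4h^{-1}\|(H_N+\tfrac12)f\|,\qquad f\in H^2 .
\end{equation}
Let $X$ be the Hermitian operator $F\,\Pi x_1\Pi$, acting on $\cE$. The next
lemma is the linear Stark effect. Its proof is recalled in section
\ref{sec:appendix}.

\begin{lemma}\label{lem:stark}
Every element of $\cE$ has the form $e^{-r/h}q(x,r)$ with $q$ a polynomial.
The eigenvalues of $X$ are $\frac32Fk/N$, with multiplicity $N-|k|$, for
integers $|k|<N$. In particular, $\|X\|\le\frac32F$.
\end{lemma}

\subsection{An estimate at zero field}
On $H^1$ we use the norm $\|u\|_h=(\|u\|^2+\|h\nabla u\|^2)^{1/2}$. Hardy's
inequality gives
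\begin{equation}\label{eq:hardy}
\|r^{-1}u\|\le 2h^{-1}\|u\|_h .
\end{equation}
For $|\theta|\le\pi/4$ define $K_\theta=L_\theta^{-1}V_\theta:H^1\to H^2$.
A function $u\in H^2$ solves $(L_\theta-V_\theta)u=0$ exactly when
$u=K_\theta u$. The following lemma says that an approximate solution is
close to $\cE$ if the angle is small.

\begin{lemma}\label{lem:K}
Let $|\theta|\le\pi/4$ and $u\in H^1$. Then $K_\theta u\in\cD$, and
\begin{enumerate}
\item[(a)] $\|x_1K_\theta u\|\le C\|u\|$;
\item[(b)] $\|\Pi^\perp u\|\le
Ch^{-2}\|u-K_\theta u\|_h+C|\theta|h^{-3}\|u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $D=-i\nabla$. If $|m(\xi)|\le M(1+|\xi|^2)^{-1/2}$, then
$r^{-1}\overline m(hD)$ has norm at most $2Mh^{-1}$ by \eqref{eq:hardy}.
Taking adjoints,
\begin{equation}\label{eq:dual}
\|m(hD)\,r^{-1}u\|\le 2Mh^{-1}\|u\| .
\end{equation}
We have $K_\theta=k_\theta(hD)\,r^{-1}$ with
$k_\theta(\xi)=2/(e^{i\theta}+e^{-i\theta}|\xi|^2)$. The denominator has real
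part $(1+|\xi|^2)\cos\theta$, and therefore
\begin{equation}\label{eq:symbol}
|k_\theta|+|\partial_{\xi_1}k_\theta|+|\partial_\theta k_\theta|
\le C(1+|\xi|^2)^{-1}.
\end{equation}

\noindent
2. Commuting $x_1$ with the Fourier multiplier gives
\[
x_1K_\theta u=k_\theta(hD)\,\frac{x_1}{r}\,u
+ih\,(\partial_{\xi_1}k_\theta)(hD)\,r^{-1}u .
\]
Since $|x_1|\le r$, part (a) follows from \eqref{eq:dual} and
\eqref{eq:symbol}. In particular, $K_\theta u\in\cD$.

\noindent
3. Since $H_N+\frac12=L_0-r^{-1}$, we have
$(H_N+\frac12)K_0u=r^{-1}(u-K_0u)$. By \eqref{eq:gap} and \eqref{eq:hardy},
\[
\|\Pi^\perp u\|\le\|u-K_0u\|+\|\Pi^\perp K_0u\|\le 9h^{-2}\|u-K_0u\|_h .
\]
By \eqref{eq:symbol}, we may apply \eqref{eq:dual} to
$m=(1+|\xi|^2)^{1/2}(k_\theta-k_0)$ with $M=C|\theta|$. This gives
$\|K_\theta u-K_0u\|_h\le C|\theta|h^{-1}\|u\|$, and (b) follows.
\end{proof}

\section{A trace estimate for the resonance cluster}\label{sec:trace}

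The small parameter in this section is $\eta=(\epsilon/h^5)^{1/2}$.

\begin{theorem}\label{thm:trace}
There is an $\eta_0>0$, depending only on $F$, such that the following holds
whenever $N\in\N$ and $0<\eta\le\eta_0$. No resonance of $H_N(\epsilon)$ lies
on the circle $|z+1/2|=2F\epsilon$, and exactly $N^2$ resonances $z_{N,j}$
lie inside it. For $\rho$ analytic in $|z|<3F$,
\[
\bigg|\frac1{N^2}\sum_{j=1}^{N^2}
\rho\Big(\frac{z_{N,j}+1/2}{\epsilon}\Big)
-\frac1{N^2}\Tr\rho(X)\bigg|\le C\eta\max_{|\zeta|=2F}|\rho(\zeta)| .
\]
\end{theorem}

We assume $\eta\le\eta_0\le1/2$, and decrease $\eta_0$ when needed. Fix the
angle
\begin{equation}\label{eq:angle}
\theta=\sqrt{\epsilon h},\qquad\text{so that}\qquad
\theta h^{-3}=\epsilon\,\theta^{-1}h^{-2}=\eta ,
\end{equation}
and note that $0<\theta\le\eta$. The rescaled shifts $(z+1/2)/\epsilon$ of
the resonances are the eigenvalues of
\[
B=\epsilon^{-1}(L_\theta-V_\theta+W_\theta).
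\]

\subsection{Step 1. Concentration on the eigenspace}

\begin{lemma}\label{lem:conc}
For all $u\in\cD$, we have $\|\Pi^\perp u\|\le C\eta\,(\|Bu\|+\|u\|)$.
\end{lemma}

\begin{proof}
Let $w\in\cD$. The operator $e^{-i\theta}W_\theta$ is symmetric, so
\[
-\operatorname{Im}\langle w,e^{-i\theta}(L_\theta+W_\theta)w\rangle
=\tfrac12\sin\theta\,\|w\|^2+\tfrac12\sin3\theta\,\|h\nabla w\|^2 .
\]
As $\sin3\theta\ge\sin\theta\ge\theta/2$, it follows that
\begin{equation}\label{eq:range}
\|w\|_h\le 4\theta^{-1}\|(L_\theta+W_\theta)w\| .
\end{equation}
Take $w=u-K_\theta u$, which lies in $\cD$ by Lemma \ref{lem:K}. Since
$L_\theta K_\theta=V_\theta$,
\[
(L_\theta+W_\theta)w=\epsilon Bu-W_\theta K_\theta u .
\]
By \eqref{eq:range} and Lemma \ref{lem:K}(a),
$\|u-K_\theta u\|_h\le C\epsilon\,\theta^{-1}(\|Bu\|+\|u\|)$. Now apply
Lemma \ref{lem:K}(b) and \eqref{eq:angle}.
\end{proof}

\subsection{Step 2. Dilated eigenfunctions}

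\begin{lemma}\label{lem:test}
For each $g\in\cE$ there is a $\phi\in\cD$ such that
\[
(L_{-\theta}-V_{-\theta})\phi=0,\qquad
\|\phi-g\|\le C\eta\|g\|,\qquad \|x_1\phi\|\le C\|g\| .
\]
\end{lemma}

\begin{proof}
For $\psi=e^{-r/h}q(x,r)\in\cE$, put
$\psi^\alpha=e^{-\alpha r/h}q(\alpha x,\alpha r)$. Away from the origin,
\[
\tfrac12(1-\alpha^{-2}h^2\Delta)\psi^\alpha=(\alpha r)^{-1}\psi^\alpha .
\]
This holds for $\alpha>0$ by scaling, and for $\operatorname{Re}\alpha>0$ by
analyticity. For such $\alpha$ the function $\psi^\alpha$ lies in $\cD$, and
by analyticity in $\alpha$ it vanishes identically only if $\psi=0$. Taking
$\alpha=e^{-i\theta}$, we obtain a space $\cE'\subset\cD$ of dimension $N^2$
on which $L_{-\theta}-V_{-\theta}$ vanishes.

Each $\phi\in\cE'$ satisfies $\phi=K_{-\theta}\phi$. By Lemma \ref{lem:K}
and \eqref{eq:angle}, $\|x_1\phi\|\le C\|\phi\|$ and
$\|\Pi^\perp\phi\|\le C\eta\|\phi\|$. For small $\eta_0$ this gives
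$\|\phi\|\le2\|\Pi\phi\|$. Hence $\Pi:\cE'\to\cE$ is injective, and so
bijective. Choose $\phi\in\cE'$ with $\Pi\phi=g$.
\end{proof}

\subsection{Step 3. Reduction of the resolvent}

\begin{proposition}\label{prop:resolvent}
The circle $|\zeta|=2F$ lies in the resolvent set of $B$, and on it
\[
\big\|(B-\zeta)^{-1}-(X-\zeta)^{-1}\Pi\big\|\le C\eta .
\]
\end{proposition}

\begin{proof}
1. Let $u\in\cD$ and $v=(B-\zeta)u$, and write $S=\|u\|+\|v\|$. By
Lemma \ref{lem:conc}, $\|\Pi^\perp u\|\le C\eta S$. Put
\[
y=(Fx_1-\zeta)\Pi u-v,\qquad g=\Pi y=(X-\zeta)\Pi u-\Pi v .
\]
Since $\Pi u=K_0\Pi u$, Lemma \ref{lem:K}(a) gives $\|y\|\le CS$.

\noindent
2. We claim that $\|g\|\le C\eta S$. Take $\phi$ from Lemma \ref{lem:test}.
Integrating by parts, $\langle\phi,(L_\theta-V_\theta)u\rangle=0$, and so
$\langle\phi,v\rangle=\langle\phi,(e^{i\theta}Fx_1-\zeta)u\rangle$.
Substituting this in
$\|g\|^2=\langle g-\phi,y\rangle+\langle\phi,y\rangle$ gives
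\[
\|g\|^2=\langle g-\phi,y\rangle
-\langle(Fx_1-\bar\zeta)\phi,\Pi^\perp u\rangle
+(1-e^{i\theta})F\langle x_1\phi,u\rangle .
\]
Each of the three terms is at most $C\eta S\|g\|$ in modulus. The claim
follows.

\noindent
3. By Lemma \ref{lem:stark}, $\|(X-\zeta)^{-1}\|\le2/F$. Hence
\begin{equation}\label{eq:apriori}
\|u-(X-\zeta)^{-1}\Pi v\|=\|\Pi^\perp u+(X-\zeta)^{-1}g\|
\le C\eta\,(\|u\|+\|v\|).
\end{equation}
For small $\eta_0$ this implies $\|u\|\le C\|v\|$. Thus $\zeta$ is not an
eigenvalue of $B$, and by Theorem \ref{thm:herbst}(1) it lies in the
resolvent set. Inserting $\|u\|\le C\|v\|$ in \eqref{eq:apriori} proves the
estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace}}
Define
\[
T_\rho=\frac1{2\pi i}\oint_{|\zeta|=2F}\rho(\zeta)(\zeta-B)^{-1}\,d\zeta .
\]
By Proposition \ref{prop:resolvent} and Cauchy's formula,
\begin{equation}\label{eq:T}
\|T_\rho-\rho(X)\Pi\|\le C\eta\max_{|\zeta|=2F}|\rho(\zeta)| .
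\end{equation}
For $\rho=1$, the operator $T_1$ is the Riesz projection of $B$ for the disk
$|\zeta|<2F$, and $\|T_1-\Pi\|<1$ if $\eta_0$ is small. Two projections at
distance less than one have the same rank, because each is injective on the
range of the other. So $B$ has exactly $N^2$ eigenvalues
$\zeta_j=(z_{N,j}+1/2)/\epsilon$ in the disk.

For general $\rho$, we have $T_\rho=\rho(B')T_1$, where $B'$ is the
restriction of $B$ to the range of $T_1$. Putting $B'$ in triangular form
gives $\Tr T_\rho=\sum_j\rho(\zeta_j)$. The operator $T_\rho-\rho(X)\Pi$ has
rank at most $2N^2$, so the modulus of its trace is at most $2N^2$ times its
norm. The theorem now follows from \eqref{eq:T}. \qed

\begin{remark}
It matters that the angle is small. Let $\psi\in\cE$ be the normalized
multiple of $(x_2+ix_3)^{N-1}e^{-r/h}$. Its dilate through an angle $\theta$
has squared norm $(\cos\theta)^{-2N-1}$, and this is a lower bound for the
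norm of the Riesz projection of $L_\theta-V_\theta$ at $0$. At a fixed angle,
the zero-field resolvent on a circle around the eigenvalue is therefore
exponentially large in $N$. In particular, the polynomial bound on it used in
the proof of \cite[Lemma 2]{HV} is not available at a fixed angle. Our proof
does not use that lemma.
\end{remark}

\section{Evaluation of the Szeg\H{o} limit}\label{sec:limit}

\subsection{Averages over Kepler orbits}

\begin{lemma}\label{lem:kepler}
Under $\mu_L$, the orbit average
$\frac1{2\pi}\int_0^{2\pi}(\tilde\phi_t(x,p))_1\,dt$ has the same
distribution as $\frac32\lambda$, where $\lambda$ has density $1-|\lambda|$
on $[-1,1]$.
\end{lemma}

\begin{proof}
1. An orbit in $\Sigma$ with angular momentum $\ell=|x\times p|\in(0,1)$ is
an ellipse with period $2\pi$, semi-major axis $1$ and eccentricity
$\kappa=\sqrt{1-\ell^2}$. In terms of the eccentric anomaly $\tau$,
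\[
x=(\cos\tau-\kappa)\,\omega+\ell\sin\tau\,\omega',\qquad
dt=(1-\kappa\cos\tau)\,d\tau ,
\]
where $\omega,\omega'$ are orthonormal and $\omega$ points to the perihelion.
Integrating over $\tau$,
\begin{equation}\label{eq:average}
\frac1{2\pi}\int_0^{2\pi}x(t)\,dt=-\tfrac32\,\kappa\,\omega .
\end{equation}

\noindent
2. The measure $\mu_L$ is proportional to
$\delta(|p|^2/2-1/r+1/2)\,dx\,dp$. Write $x=r\hat x$ and
$p=p_r\hat x+p_\perp$, and let $\beta$ be the polar angle of $p_\perp$ in the
plane orthogonal to $\hat x$. Since $\ell=r|p_\perp|$, we have
$dx\,dp=\ell\,d\ell\,dr\,dp_r\,d\hat x\,d\beta$. For $0<\ell<1$,
\[
\iint\delta\Big(\frac{p_r^2}2+\frac{\ell^2}{2r^2}-\frac1r+\frac12\Big)
\,dr\,dp_r=\oint\frac{dr}{p_r}=2\pi ,
\]
because $p_r=\dot r$ and the period is $2\pi$. For $\ell>1$ the integral
vanishes. So $\ell$ has density $2\ell$ on $(0,1)$; in particular, collision
orbits and circular orbits have measure zero. It follows that
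$\kappa^2=1-\ell^2$ is uniformly distributed, that is, $\kappa$ has density
$2\kappa$ on $(0,1)$.

\noindent
3. Rotations preserve $\mu_L$ and $\kappa$. Given $\kappa$, the vector
$\omega$ is therefore uniform on the unit sphere, and
$\lambda=-\kappa\omega_1$ is uniform on $[-\kappa,\kappa]$. Hence $\lambda$
has density $\int_{|\lambda|}^1(2\kappa)^{-1}\,2\kappa\,d\kappa=1-|\lambda|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\epsilon(h)=o(h^5)$, we have $\eta\to0$, and Theorem \ref{thm:trace}
applies for large $N$.

We first check that its $N^2$ resonances are the cluster of $-1/2$. Fix such
an $N$ and let $\epsilon$ range over $(0,\epsilon(h)]$. Theorem
\ref{thm:trace} holds throughout this range. At any fixed angle the
operators $H_N(\epsilon,\theta)$ form an analytic family of type (A) in
$\epsilon$, so the resonances move continuously \cite[Chapter VII]{K}. None
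of them meets the circle $|z+1/2|=2F\epsilon$. The $N^2$ resonances inside
it are thus the continuations of those in Theorem \ref{thm:herbst}(2). They
are also the $N^2$ resonances nearest to $-1/2$, so any disk centered there
that contains exactly $d_N$ resonances selects the same ones.

By Lemma \ref{lem:stark} and the convergence of Riemann sums,
\[
\frac1{N^2}\Tr\rho(X)=\frac1N\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)\,
\rho\Big(\frac{3Fk}{2N}\Big)\longrightarrow
\int_{-1}^1\rho\big(\tfrac32F\lambda\big)(1-|\lambda|)\,d\lambda .
\]
By Theorem \ref{thm:trace}, the average over the cluster has the same limit.
By Lemma \ref{lem:kepler}, this limit equals the integral over $\Sigma$ in
Theorem \ref{thm:main}. \qed

\section{Appendix: The linear Stark effect}\label{sec:appendix}

We prove Lemma \ref{lem:stark}; compare \cite[\S77]{LL}. Use the parabolic
coordinates $s=(r+x_1)/h$, $t=(r-x_1)/h$ and $\varphi=\arg(x_2+ix_3)$. Then
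$x_1=h(s-t)/2$, and $dx$ is a constant multiple of
$(s+t)\,ds\,dt\,d\varphi$. For $m\in\Z$ and $n\ge0$, let $f_{n,m}(s)$ be
$s^{|m|/2}e^{-s/2}$ times the Laguerre polynomial of degree $n$ and index
$|m|$, normalized in $L^2((0,\infty),ds)$. For fixed $m$ these functions are
orthonormal. The standard parabolic basis of $\cE$ \cite[\S37]{LL} is
\[
f_{n_1,m}(s)\,f_{n_2,m}(t)\,e^{im\varphi},\qquad n_1+n_2+|m|+1=N .
\]
Each basis function has the form $e^{-r/h}q(x,r)$, because $s+t=2r/h$ and
$(st)^{|m|/2}e^{im\varphi}=h^{-|m|}(x_2\pm ix_3)^{|m|}$.

The matrix elements of $1$ and $x_1$ are integrals against the weights $s+t$
and $h(s^2-t^2)/2$. They vanish between different values of $m$. Two distinct
basis functions with the same $m$ differ in both $n_1$ and $n_2$. Each term
of either weight involves only one of $s$ and $t$, so the integral in the
other variable vanishes. Thus the basis is orthogonal and diagonalizes $X$.

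Put $a_n=2n+|m|+1$. The three-term recurrence for Laguerre polynomials reads
\[
sf_{n,m}=a_nf_{n,m}-\sqrt{(n+1)(n+|m|+1)}\,f_{n+1,m}
-\sqrt{n(n+|m|)}\,f_{n-1,m} .
\]
It gives $\int sf_{n,m}^2\,ds=a_n$ and
$\int s^2f_{n,m}^2\,ds=\frac32a_n^2+\frac12(1-m^2)$. The eigenvalues of $X$
are therefore
\[
\frac{Fh}{2}\cdot\frac{\frac32(a_{n_1}^2-a_{n_2}^2)}{a_{n_1}+a_{n_2}}
=\frac{3F}{2}\cdot\frac{n_1-n_2}{N}.
\]
For $n_1-n_2=k$, the index $m$ runs from $-(N-1-|k|)$ to $N-1-|k|$ in steps
of two and determines $n_1$ and $n_2$. The multiplicity is $N-|k|$. \qed

\end{document}
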